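# A converse to Kolyvagin's vanishing theorem over ring class fields, and the primes arising in anticyclotomic towers

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $E/\mathbf Q$ be a semistable elliptic curve and $K$ an imaginary quadratic field over which $E$ has root number $+1$. We show that if a prime above $\ell$ divides the algebraic part of $L(E/K,\chi,1)$, for a ring class character $\chi$, then the $\chi$-part of the $\ell$-Selmer group of $E$ is non-zero. The prime $\ell$ may be split or inert in $K$, ordinary or supersingular. It must be non-anomalous, prime to the conductor and order of $\chi$, and larger than a constant independent of $\chi$. We also show that infinitely many primes divide these $L$-values in suitable anticyclotomic $\mathbf Z_p$-towers.

## 0. Introduction

**(0.1)** Let $E/\mathbf Q$ be a semistable elliptic curve of conductor $N$, with $L(E,s)=\sum a_nn^{-s}$. Let $K$ be an imaginary quadratic field of class number $h_K$ and discriminant $D_K<-4$ prime to $N$. Write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. We assume throughout that $N^-$ has an odd number of prime factors.

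Let $\chi$ be a ring class character of $K$ of conductor $c$ prime to $ND_K$, and let $K_\chi/K$ be the extension which it cuts out. Summing the quaternionic eigenform of $E$ over the Gross points of conductor $c$ gives an algebraic integer $P(\chi)$, defined in 1.2. By Gross's formula ([G], [CST]), $|P(\chi)|^2$ is the algebraic part of $L(E/K,\chi,1)$.

**(0.2)** Kolyvagin [K] proved that indivisibility of a Heegner point forces the corresponding primary part of Ш to vanish. Matar and Nekovář [MN] weakened his assumptions and propagated the vanishing along the anticyclotomic tower.

In the situation of 0.1 the period $P(\chi)$ replaces the Heegner point. If $P(\chi)\neq0$, then the $\chi$-part of $E(K_\chi)\otimes\mathbf C$ is zero. If $P(\chi)$ is a unit at a suitable prime, then the $\chi$-part of the Selmer group at that prime is zero. These results are due to Bertolini–Darmon [BD], Longo–Vigni [LV] and Nekovář [N].

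**(0.3)** Euler systems do not give the converse, which asserts the existence of Selmer classes. Tamiozzo [T] singles out such a converse, as a $GL_2$-analogue of Ribet's converse to Herbrand's theorem [R].

For $\chi^2=1$ many cases follow from main conjectures ([SU2], [BCS], [BSTW]), and the preprint [O] announces the full Birch and Swinnerton-Dyer formula over $\mathbf Q$ in rank at most one. Characters whose order is a power of the prime under consideration are studied in [BLV] and [CS]. The Eisenstein congruences of [SU2] and [CLW] allow other characters, but they require the prime to split in $K$. We know of no earlier result for inert $\ell$ and $\chi$ of order greater than $2$ and prime to $\ell$.

Fix a prime $\lambda$ of $\overline{\mathbf Q}$ above $\ell$. For an $\mathbf F_\ell[\mathrm{Gal}(K_\chi/K)]$-module $X$, let $X^\chi$ be the eigenspace of $\chi \bmod \lambda$ in $X\otimes\overline{\mathbf F}_\ell$.

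**(0.4) Theorem (= Theorem 5.1).** *There is a constant $C$, depending only on $E$ and $K$, with the following property. Let $\chi$ be any ring class character of conductor $c$ prime to $ND_K$, and assume that*

*(a) $\ell>C$, and $\ell$ divides neither $c$ nor the order of $\chi$;*

*(b) $a_\ell\ne\pm1$ and, if $\ell$ splits in $K$, then $a_\ell\not\equiv\chi(\mathfrak l)\pmod\lambda$ for both primes $\mathfrak l\mid\ell$.*

*If $P(\chi)\equiv0\pmod\lambda$, then $\mathrm{Sel}_\ell(E/K_\chi)^\chi\neq0$.*

**(0.5) Corollary.** *Assume (a) and (b).*

*(1) If $\mathrm{Sel}_\ell(E/K_\chi)^\chi=0$, then $L(E/K,\chi,1)\neq0$ and $P(\chi)$ is a unit at $\lambda$.*

*(2) If $L(E/K,\chi,1)\ne0$ and $\lambda\mid P(\chi)$, then* Ш$(E/K_\chi)[\ell]^\chi\neq0$.

**(0.6)** Condition (b) holds at every supersingular prime. If $E$ has a rational point of order two, it also holds at every large inert prime.

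It matters that $C$ does not depend on $\chi$, since a single non-zero $P(\chi)$ has only finitely many prime factors. The next result shows that infinitely many primes occur already in one $\mathbf Z_p$-tower. Let $K_\infty$ be the anticyclotomic $\mathbf Z_p$-extension of $K$.

**(0.7) Theorem (= Theorem 6.5).** *Let $p\geq5$ and $q\nmid N$ be primes split in $K$ such that*

*(a) $p\nmid N\cdot h_K\cdot a_p\cdot(a_p-1)\cdot P(1)$;*

*(b) $a_p\neq2$ and $\mathbf Q(\sqrt{a_p^2-4p})\neq\mathbf Q(i),\mathbf Q(\sqrt{-3})$;*

*(c) $q\equiv1$ and $a_q\not\equiv2\pmod p$, and the primes above $p$ do not split in the ring class extension $L/K$ of degree $p$ and conductor $q$.*

*Then the periods $P(\chi)$ of the finite order characters of $\mathrm{Gal}(LK_\infty/K)$ are all $p$-adic units, and infinitely many prime numbers divide the norm of at least one of them.*

**(0.8)** If $L(E/K,1)\ne0$, then (a) and (b) hold for a set of split primes $p$ of relative density one. If $G_K$ acts on $E[p]$ through the whole of $GL_2(\mathbf F_p)$, then (c) holds for a positive density of primes $q$. Theorem 0.7 is an analogue of Washington's theorem [W] on the primes dividing relative class numbers in cyclotomic towers.

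**(0.9)** These results fall short of the Birch and Swinnerton-Dyer formula in two ways. We do not determine the power of $\ell$ dividing the order of Ш, and we do not treat the anomalous pairs $(\chi,\lambda)$ excluded by 0.4(b). Every large non-anomalous pair supplied by Theorem 0.7 gives an element of order $\ell$ in Ш. We cannot rule out that almost all these pairs are anomalous. Hence we do not prove that infinitely many primes divide the actual groups Ш in the tower.

**(0.10)** The proof of Theorem 0.4 follows Ribet's strategy, with a theta series in place of an Eisenstein series. Lift the eigenform of $E$, twisted by $\chi$, to a hermitian modular form of weight two on $U(2,2)$. Its Fourier coefficients of rank two include the values of the eigenform, while those of rank one are multiples of $P(\chi)$. Thus it is a non-zero cusp form modulo any prime dividing $P(\chi)$.

As in Deligne–Serre [DS], we multiply by a Hasse invariant and lift to characteristic zero. The resulting Galois representation lies just outside the Fontaine–Laffaille range, so a local argument is needed at $\ell$.

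The use of non-tempered forms to construct Selmer classes goes back to [BC] and [SU1]. Theorem 0.7 combines Vatsal's method [V] with a $p$-adic limit formula, in the spirit of the limits of class numbers in [Ki].

**(0.11)** In §1 we discuss toric sums, and in §2 we prove the local result at $\ell$. In §3 we collect the facts needed about $U(2,2)$, including the endoscopic classification [Mo]. The theta series is constructed in §4. Theorems 0.4 and 0.7 are proved in §5 and §6, respectively.

## 1. Generalities

**(1.1)** We use the following notation.

- $B$ is the definite quaternion algebra of discriminant $N^-$, with an embedding $K\subset B$.
- $R\subset B$ is an Eichler order of level $N^+$ containing $O_K$.
- $f:B^\times\backslash\widehat B^\times/\widehat R^\times\to\mathbf Z$ is the eigenform attached to $E$, scaled so that its values have no common factor.
- $\chi$ is regarded as a character of $K^\times\widehat{\mathbf Q}^\times\backslash\widehat K^\times$.

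At a prime $q\nmid N$, we view $f$ as a function on the vertices of the Bruhat–Tits tree, with eigenvalue $a_q$ for the sum over neighbours. At $q\mid N^+$, it is a function on oriented edges. Its sum over the edges leaving a vertex is zero, and reversal of edges multiplies it by a sign. At $q\mid N^-$, the group $B_q^\times$ acts on $f$ through $\pm1$.

**(1.2)** For $b\in\widehat B^\times$ put $O_b=K\cap b\widehat Rb^{-1}$. If $\chi$ factors through $\mathrm{Pic}(O_b)$, let
$$S(b)=\sum_{t\in\mathrm{Pic}(O_b)}\chi(t)f(tb).$$
Otherwise let $S(b)=0$. Choose $x_c\in\widehat B^\times$, trivial outside $c$, such that $O_{x_c}$ has conductor $c$. We define $P(\chi)=S(x_c)$. Another choice of $x_c$ multiplies it by a root of unity.

**(1.3) Proposition.** *For every $b\in\widehat B^\times$, we have $S(b)\in P(\chi)\,\mathbf Z[\chi]$.*

*Proof.* We change one component of $b$ at a time. At $q\mid N^-$ only a sign appears.

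Let $q\nmid N$. The *level* of a vertex is the exponent of $q$ in the conductor of its order. The group $K_q^\times$ is transitive on the vertices of each level. The sum $S(b)$ vanishes below level $\mathrm{ord}_q(c)$, and at that level it is independent of $b_q$ up to a root of unity.

If $b_q$ has level $j\geq\mathrm{ord}_q(c)$, then $O_{b,q}^\times$ is transitive on its neighbours $b'$ of level $j+1$. As $O_K^\times=\{\pm1\}$, the Hecke relation gives
$$S(b')=a_qS(b)-\sum_{b''}n_{b''}S(b''),\qquad n_{b''}\in\mathbf Z,$$
where $b''$ runs through the neighbours of level at most $j$. We conclude by induction on $j$.

Let $q\mid N^+$. The edges in the apartment of $K_q^\times$ are translates of the base edge, up to reversal. The same induction applies to the other edges, using the vanishing of the sum at each vertex. ∎

## 2. A flatness criterion

**(2.1)** In this section $\ell\geq7$ and $F/\mathbf Q_\ell$ is unramified of degree $d$. Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\mathbf Q_\ell$, with residue field $k$. The cyclotomic character has Hodge–Tate weight $1$.

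Let $\mathcal T_0$ be a Galois-stable $\mathcal O$-lattice in a crystalline representation of $G_F$ with weights in $[0,1]$. Put $M=\mathcal T_0\otimes k$, and let $H^1_f(F,M)$ be the image of $H^1_f(F,\mathcal T_0)$. By [BK, Prop. 3.8], its annihilator under local duality is $H^1_f(F,M^*(1))$.

**(2.2) Proposition.** *Let $\mathcal T$ be a stable lattice in a crystalline representation of $G_F$ with weights in $[0,\ell]$. Assume that no eigenvalue of $\varphi^{-d}$ on $D_{\rm cris}$ reduces to $1$ in $k$. If a quotient $X$ of $\mathcal T\otimes k$ sits in an exact sequence $0\to M\to X\to k\to0$, then its class lies in $H^1_f(F,M)$.*

**(2.3) Wach modules.** A lattice $\mathcal T$ with weights in $[0,h]$ has a Wach module $\mathbf N(\mathcal T)$ inside its $(\varphi,\Gamma)$-module [Be]. It is free over $(O_F\otimes\mathcal O)[[\mu]]$. The group $\Gamma$ acts trivially on $\mathbf N/\mu\mathbf N$, which is a lattice in $D_{\rm cris}$. Moreover
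$$\mathbf N\subset\varphi^*\mathbf N\subset(\varphi(\mu)/\mu)^{-h}\,\mathbf N.$$

We reduce modulo the maximal ideal of $\mathcal O$ and take invariants under the torsion subgroup of $\Gamma$. The base ring becomes $\mathfrak S=(k_F\otimes k)[[z]]$, with $z=\mu^{\ell-1}+\cdots$. If $\gamma\in\Gamma$ corresponds to $1+\ell$, then
$$\varphi(z)=z^\ell,\qquad\gamma(z)\equiv z-z^2\pmod{z^3}.$$
Write $D(X)$ for the resulting module over $\mathfrak S[1/z]$ attached to a representation $X$ over $k$. The Wach module of $\mathcal T$ gives a lattice $\mathfrak N\subset D(\mathcal T\otimes k)$ such that
$$(\gamma-1)\mathfrak N\subset z\mathfrak N,\qquad\mathfrak N\subset\varphi^*\mathfrak N\subset z^{-h}\mathfrak N.\tag{2.3.1}$$
Let $\mathfrak N_0\subset D(M)$ be the lattice coming from $\mathcal T_0$.

We compute Galois cohomology by Herr's complex [He]. The class of an extension $X$ of $k$ by $M$ is represented by $(x,y)=((\varphi-1)e,(\gamma-1)e)$, for any $e\in D(X)$ lifting $1$.

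**(2.4) Lemma.** *Assume that $D(X)$ contains a lattice $\mathfrak N$ with $(\gamma-1)\mathfrak N\subset z\mathfrak N$ and $\varphi\mathfrak N\subset z^{-1}\mathfrak N$, whose image in $D(k)$ is $\mathfrak S$. Then the class of $X$ is represented by a pair $(x,y)\in\mathfrak N_0\times z\mathfrak N_0$.*

*Proof.* Put $\mathfrak N'=\mathfrak N\cap D(M)$, and let $a$ be minimal such that $\mathfrak N'\subset z^{-a}\mathfrak N_0$. Then
$$\varphi^*\mathfrak N'\subset z^{-a-1}\mathfrak N_0\subset z^{-a-1}\varphi^*\mathfrak N_0.$$
This gives $\ell a\leq a+1$, so $\mathfrak N'\subset\mathfrak N_0$. Choosing $e\in\mathfrak N$, we obtain $y\in z\mathfrak N_0$ and $x=z^{-1}v$ with $v\in\mathfrak N_0$.

Write $v=\sum s_i\varphi(v_i)$, where $s_i\in\mathfrak S$ and $(v_i)$ is a basis of $\mathfrak N_0$. Choose $m\in\mathfrak N_0$ with $\varphi(m)=\sum s_i'(0)\varphi(v_i)$. Since $(\gamma-1)\varphi(v_i)\in z^{\ell-1}\mathfrak N_0$, we have $(\gamma-1)v\equiv-z^2\varphi(m)$ modulo $z^2\mathfrak N_0$. Therefore
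$$(\gamma-1)x\equiv v-z\varphi(m)\pmod{z\mathfrak N_0}.$$
On the other hand, $(\gamma-1)x=(\varphi-1)y\in z\mathfrak N_0$. Hence $x-\varphi(m)\in\mathfrak N_0$, and we replace $e$ by $e-m$.∎

**(2.5)** *Proof of Proposition 2.2.* The image $\mathfrak N\subset D(X)$ of the lattice of $\mathcal T$ satisfies (2.3.1) with $h=\ell$, and so does its image in $D(k)$. The latter has components $z^{-j_\tau}k[[z]]$, indexed by the embeddings $\tau$ of $k_F$. Condition (2.3.1) says that $0\leq\ell j_{\tau'}-j_\tau\leq\ell$, where $\tau\mapsto\tau'$ is the cyclic permutation given by Frobenius.

It follows that the $j_\tau$ are all $0$ or all $1$. In the first case $\varphi^{-d}$ has an eigenvalue reducing to $1$, which was excluded. Hence $z\mathfrak N$ maps onto $\mathfrak S$. Also $\varphi(z\mathfrak N)\subset\mathfrak N=z^{-1}(z\mathfrak N)$. Lemma 2.4 therefore represents the class of $X$ by some $(x,y)\in\mathfrak N_0\times z\mathfrak N_0$.

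A class in $H^1_f(F,M^*(1))$ is the reduction of a crystalline extension with weights in $[0,1]$. For its lattice the same inequalities, now with $h=1$, force $j_\tau=0$. So this class is represented by $(x',y')\in\mathfrak N_0'\times z\mathfrak N_0'$, where $\mathfrak N'_0$ is the lattice of $\mathcal T_0^*(1)$.

Let $\mathfrak J\subset D(k(1))$ be the image of $\mathfrak N_0\otimes\mathfrak N_0'$. The cup product of the two classes is represented, up to sign, by
$$\langle y,\gamma x'\rangle-\langle x,\varphi y'\rangle\in z\mathfrak J.$$
As $\varphi\mathfrak J\subset z^{-2}\mathfrak J$, the operator $\varphi$ is topologically nilpotent on $z\mathfrak J$. Thus $z\mathfrak J\subset(\varphi-1)D(k(1))$, and the cup product is zero. The class of $X$ annihilates $H^1_f(F,M^*(1))$, so it lies in $H^1_f(F,M)$. ∎

## 3. Hermitian modular forms

**(3.1)** Let $\mathbf G=U(2,2)$ be the quasi-split unitary group for $K/\mathbf Q$, and put $m(A)=\mathrm{diag}(A,\bar A^{-t})$. Let $\ell\geq7$ be unramified in $K$. Identify $\mathbf C$ with $\overline{\mathbf Q}_\ell$ compatibly with $\lambda$, and let $\sigma,\bar\sigma$ be the two embeddings of $K$. All forms below are holomorphic, of scalar weight, and invariant under $\mathbf G(\mathbf Z_\ell)$.

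A form $\Phi$ has Fourier coefficients $a_\Phi(Q,g)$, indexed by hermitian matrices $Q\geq0$ and by $g\in\mathbf G(\mathbf A_f)$. We number the two components of its weight $(k_1,k_2)$ so that
$$a_\Phi(Q,m(\delta)g)=\sigma(\det\delta)^{-k_1}\bar\sigma(\det\delta)^{-k_2}\,a_\Phi(\bar\delta^tQ\delta,g)\qquad(\delta\in GL_2(K)).$$
For $A\in GL_2(K\otimes\mathbf Q_\ell)$ and $g\in\mathbf G(\mathbf A_f^\ell)$, put
$$c_\Phi(Q;A,g)=\sigma(\det A)^{k_1}\bar\sigma(\det A)^{k_2}\,a_\Phi(Q,m(A)g).$$
Using $GL_2(K)$ and $\mathbf G(\mathbf Z_\ell)$, every such coefficient is a unit times one with $A=1$. We call $\Phi$ *integral* if all the $c_\Phi$ are $\lambda$-integral. We write $\Phi\equiv\Phi'$ if $c_\Phi\equiv c_{\Phi'}\pmod\lambda$ everywhere. Both notions are preserved by $\mathbf G(\mathbf A_f^\ell)$.

Define
$$\kappa=(\ell,1)\ \text{ if $\ell$ splits in $K$},\qquad\kappa=(\ell+1,0)\ \text{ if $\ell$ is inert}.$$

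**(3.2) Proposition.** *Let $\Phi$ be integral, of weight $(1,1)$ and neat level. Assume that $c_\Phi(Q;1,g)\equiv0$ whenever $\det Q=0$. Then $\Phi\equiv\Phi'$ for an integral cusp form $\Phi'$ of weight $\kappa$ and the same level.*

*Proof.* The connected components of the Shimura variety have smooth projective toroidal compactifications over a ring of $\ell$-adic integers. By the $q$-expansion principle [La], $\Phi$ is a section of $\omega_1\otimes\omega_2$ on these models. Here $\omega_1,\omega_2$ are the determinants of the two $O_K$-eigenbundles of the Hodge bundle. Every boundary component meets a zero-dimensional cusp, so the reduction of $\Phi$ vanishes along the boundary $D$.

The determinant of Verschiebung on one eigenbundle is a form modulo $\lambda$. Its weight is $(\ell-1,0)$ in the split case and $(\ell,-1)$ in the inert case. It is invariant under $\mathbf G(\mathbf A_f^\ell)$, and all its $q$-expansions equal $1$. Multiplying by it gives a cusp form modulo $\lambda$ of weight $\kappa$.

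On each component $\omega_1\simeq\omega_2$. Indeed, this holds on the generic fibre because the level is neat, and the special fibre is smooth and connected. With $\omega=\omega_1\otimes\omega_2$, our form is therefore a section of $\omega^{(\ell+1)/2}(-D)$. The canonical bundle is $\omega^2(-D)$, and $\ell$ exceeds the dimension $4$. The section therefore lifts to characteristic zero, by the theorem of Lan and Suh [LS]. ∎

**(3.3) Hecke operators at $\ell$.** Let $\mathfrak l\mid\ell$ have degree $d$. Let $\varpi\in K\otimes\mathbf Q_\ell$ be equal to $\ell$ at $\mathfrak l$, and to $1$ at the other prime if there is one. In weight $(k_1,k_2)=\kappa$, put
$$T_{\mathfrak l}=\ell^{-2d}\sigma(\varpi)^{k_1}\bar\sigma(\varpi)^{k_2}\,\big[\mathbf G(\mathbf Z_\ell)\,m(\mathrm{diag}(\varpi,1))\,\mathbf G(\mathbf Z_\ell)\big].$$

Choose coset representatives in the Siegel parabolic subgroup. Let $A_j$, of determinant $\varpi$, represent the $\ell^d+1$ sublattices of $(O_K\otimes\mathbf Z_\ell)^2$ with quotient $O_K/\mathfrak l$. There are $\ell^{2d}$ cosets with Levi component $A_j$, for each $j$. The remaining cosets contribute $\ell^{k_1+k_2-2d}$ times integral combinations of coefficients.

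As $k_1+k_2=\ell+1>4$, the operator $T_{\mathfrak l}$ preserves integrality. Moreover, whenever $\bar A^tQA$ is integral,
$$c_{T_{\mathfrak l}\Phi}(Q;A,g)\equiv\sum_jc_\Phi(Q;AA_j,g)\pmod\lambda.\tag{3.3.1}$$

**(3.4) Galois representations.** Let $\Pi$ be an irreducible cuspidal representation containing a form of weight $\kappa$. By [Mo], it has a parameter $\boxplus_i\,\pi_i[d_i]$, with $\pi_i$ conjugate self-dual and cuspidal on a general linear group over $K$. The $\pi_i$ are regular algebraic up to twist, hence tempered [Ca].

By [CH] and [Ca], there is a semisimple representation $\rho:G_K\to GL_4(\overline{\mathbf Q}_\ell)$ compatible with this parameter at all finite places. We normalise it so that $\rho^c\simeq\rho^*(1)$. It has the following properties.

(3.4.1) $\rho$ is crystalline above $\ell$. Its weights at $\sigma$ are $1-k_1,\,2-k_1,\,k_2-1,\,k_2$. Those at $\bar\sigma$ are obtained by exchanging $k_1$ and $k_2$. In particular, every $d_i$ is at most $2$.

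(3.4.2) If all $d_i=1$, then every $\Pi_q$ is tempered. Its $L$-parameter gives the Weil–Deligne representations of $\rho$ above $q$, up to an unramified twist.

(3.4.3) Let $\rho_{\mathfrak l}$ be the twist of $\rho|_{G_{K_{\mathfrak l}}}$ by the crystalline character which is trivial on $\ell\in K_{\mathfrak l}^\times$ and has weight $k_1-1$ at $\sigma$ and $k_2-1$ at $\bar\sigma$. This character is trivial modulo $\lambda$, by the choice of $\kappa$. The weights of $\rho_{\mathfrak l}$ are $0,1,\ell-1,\ell$ at each embedding. The Satake transform shows that the trace of $\varphi^{-d}$ on $D_{\rm cris}(\rho_{\mathfrak l})$ is congruent to the eigenvalue of $T_{\mathfrak l}$. At most one eigenvalue of $\varphi^{-d}$ is a unit, by weak admissibility.

## 4. A theta series of weight two

**(4.1)** In §§4–5 we assume 0.4(a). We take $C\geq5$ so large that, for all $\ell>C$:

- $\ell\nmid ND_Kh_K$;
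- $E[\ell]$ is an absolutely irreducible $G_K$-module;
- $\ell\nmid\mathrm{ord}_q(\Delta_E)$ for $q\mid N$, where $\Delta_E$ is the minimal discriminant; thus $E[\ell]$ is ramified at these $q$.

We shall enlarge $C$ once more, after Proposition 4.7.

Regard $B$ as a hermitian plane $V$ over $K$, acting on the left, with $\langle x,x\rangle=\mathrm{Nrd}(x)$. Its unitary group is
$$\mathbf H=\{(b,t)\in B^\times\times K^\times\mid\mathrm{Nrd}(b)=t\bar t\}/\mathbf Q^\times,\qquad(b,t)x=txb^{-1}.$$
We use the Weil representation of $\mathbf G\times\mathbf H$ on Schwartz functions on $V^2$, with trivial splitting characters [Ku].

**(4.2) Local data.** For each prime $q$ we choose a basis $e=(e_1,e_2)$ of $V_q$, a Schwartz function $\phi_q$ and a compact open subgroup $U_q\subset\mathbf H(\mathbf Q_q)$.

If $q$ splits in $K$, we identify $\mathbf H(\mathbf Q_q)$ with $GL_2(\mathbf Q_q)$ and $V_q^2$ with pairs of matrices. We do this so that $e=(1,1)$ and $h^{-1}(X,Y)=(Xh,h^{-1}Y)$.

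*(i) $q\nmid cND_K$.* Let $e$ be a basis of the self-dual lattice $R_q$. Let $\phi_q$ be the characteristic function of $R_q^2$, and $U_q$ the stabiliser of $R_q$.

*(ii) $q\mid N^-D_K$.* Let $U_q$ be a small torsion-free subgroup of the image of $R_q^\times\times O_{K,q}^\times$. Let $\phi_q$ be the characteristic function of a $U_q$-stable compact open set meeting $\mathbf H(\mathbf Q_q)e$ in $U_qe$. These choices are independent of $\chi$ and $\ell$.

*(iii) $q\mid N^+$.* Let $\phi_q$ be the characteristic function of $R_q\times M_2(\mathbf Z_q)$, and put $U_q=R_q^\times$.

*(iv) $q\mid c$, split.* Let $\phi_q(X,Y)=\xi(\det X)$ on $GL_2(\mathbf Z_q)\times M_2(\mathbf Z_q)$, and zero elsewhere. Put $U_q=GL_2(\mathbf Z_q)$.

*(v) $q\mid c$, inert.* Let $e$ be a hyperbolic basis of $R_q$. Let $w_0,w_1,\ldots$ be the ray in the tree from the base vertex to the end defined by the isotropic line $K_qe_2$. Put $n=\mathrm{ord}_q(c)$, and let $U_q$ be the stabiliser of $w_0$ and $w_n$. Let $\phi_q(x_1,x_2)=\xi(\langle x_1,e_2\rangle)$ if $x_1,x_2\in R_q$ and $\langle x_1,e_2\rangle$ is a unit, and zero otherwise.

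In (iv) and (v), $\xi$ is the ramified character for which $U_q$ acts on $\phi_q$ by $(b,t)\mapsto\chi(t)^{-1}$.

At each prime of type (v), choose a root $\alpha_q$ of $X^2-a_qX+q$. It is a unit at $\lambda$. Replace $f(b)=f(bw_0)$ by $f(bw_n)-\alpha_q^{-1}f(bw_{n-1})$, and call the resulting function $f^\sharp$. As a function on oriented edges, it has eigenvalue $\alpha_q$ for the sum over the $q$ continuations of an edge.

The function $f^\sharp$ is non-zero modulo $\lambda$. Indeed, if one of these operations killed a non-zero eigenform modulo $\lambda$, that eigenform would be invariant under $SL_2(\mathbf Q_q)$. By strong approximation it would factor through $\mathrm{Nrd}$, contradicting the irreducibility of $E[\ell]$.

The level of $f^\sharp$ has reduced norm $\widehat{\mathbf Z}^\times$. Hence $f^\sharp$ is non-zero modulo $\lambda$ already on the elements of reduced norm one.

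**(4.3)** Put $\mathbf f(b,t)=f^\sharp(b)\chi(t)$ and $\phi=\otimes\phi_q$. Let $U$ be the kernel of $\chi$ on $\prod U_q$; its index is prime to $\ell$. Let $\Theta$ be the theta lift of $\mathbf f$ with respect to $\phi$ and the Gaussian at infinity, for the measure giving $\mathbf H(\mathbf R)U$ volume one.

The form $\Theta$ has weight $(1,1)$, and
$$a_\Theta(Q,g)=\sum_{h\in\mathbf H(\mathbf Q)\backslash\mathbf H(\mathbf A_f)/U}\mathbf f(h)\sum_{x\in V^2,\ \langle x,x\rangle=Q}(g\phi)(h^{-1}x).\tag{4.3.1}$$
It is integral, because $\mathbf G(\mathbf A_f^\ell)$ preserves the $\lambda$-integral Schwartz functions.

By the unramified theta correspondence, $\Theta$ is an eigenform at the split primes not dividing $cN\ell$. With the normalisation of 3.4, its eigenvalues are those of
$$(V_\ell E\otimes\chi^{\pm1})\oplus\overline{\mathbf Q}_\ell\oplus\overline{\mathbf Q}_\ell(1).\tag{4.3.2}$$
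The sign depends on conventions and will play no role.

**(4.4) Proposition.** *If $P(\chi)\equiv0\pmod\lambda$, then $c_\Theta(Q;1,g)\equiv0$ whenever $\det Q=0$.*

*Proof.* For $Q=0$ only $x=0$ contributes, and $\mathbf f$ has mean zero.

If $Q$ has rank one, we may assume that $x=(x_1,0)$ with $x_1\in B^\times$. These vectors form one orbit under $\mathbf H(\mathbf Q)$. The stabiliser is
$$\mathbf H_x=\{(x_1^{-1}tx_1,t)\}\simeq K^\times/\mathbf Q^\times.$$
Unfold (4.3.1) and group the terms according to $\mathbf H_x(\mathbf A_f)\backslash\mathbf H(\mathbf A_f)/U$. Each group is an integral combination of sums $S(b)$. Proposition 1.3 applies. ∎

**(4.5) Proposition.** *Assume 0.4(b), and let $\Phi\equiv\Theta$ be integral of weight $\kappa$. Then there are elements $t_{\mathfrak l}\neq1$ of $\overline{\mathbf F}_\ell$, for $\mathfrak l\mid\ell$, and a linear functional $\mathrm{ev}$ on forms modulo $\lambda$ such that*
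$$\mathrm{ev}(\Phi)\neq0,\qquad\mathrm{ev}\Big(\prod_{\mathfrak l}T_{\mathfrak l}^{n_{\mathfrak l}}\Phi\Big)=\mathrm{ev}(\Phi)\prod_{\mathfrak l}t_{\mathfrak l}^{n_{\mathfrak l}}\quad(n_{\mathfrak l}\geq0).$$

*Proof.* Fix a $K$-basis $x$ of $V$. The group $\mathbf H(\mathbf Q)$ acts simply transitively on the bases with the same Gram matrix $Q$. Given $h_0\in\mathbf H(\mathbf A_f)$, choose $A\in GL_2(\widehat K)$ with $xA=h_0e$. Up to a unit, the corresponding normalised coefficient of $\Theta$ is
$$c_0(\Theta)=\sum_{h\in\mathbf H(\mathbf A_f)/U}\mathbf f(h_0h)\phi(h^{-1}e).$$

At primes of types (i)–(iv), only $h_q\in U_q$ contributes. At a prime of type (v), the sum runs over the $q^n$ paths of length $n$ from $w_0$ which avoid the direction of $K_qe_1$. These are represented by unipotent elements fixing $e_1$, so $\phi_q$ is constant on them. The sum is thus $\alpha_q^n$ times the value of $f^\sharp$ on one edge. By 4.2 we can choose $h_0$ so that $u=c_0(\Theta)$ is a unit.

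For a sublattice $\Lambda\subset R_\ell$, the corresponding coefficient is $\sum_{\mathcal L\supset\Lambda}\mathbf f(\mathcal L)$. Here $\mathcal L$ runs through the self-dual lattices in $V_\ell$, and the components away from $\ell$ are kept as above.

Let $\delta_{\mathfrak l}(\Lambda,\mathcal L)$ be the length of the $\mathfrak l$-part of $\Lambda/(\Lambda\cap\mathcal L)$. Count the sublattices $\Lambda'\subset\Lambda$ with quotient $O_K/\mathfrak l$ and $\delta_{\mathfrak l}(\Lambda',\mathcal L)\leq n$. Their number is $1$ or $\ell^d+1$ if $\delta_{\mathfrak l}(\Lambda,\mathcal L)\leq n+1$, and $0$ otherwise. Hence (3.3.1) gives
$$c_0\Big(\prod_{\mathfrak l}T_{\mathfrak l}^{n_{\mathfrak l}}\Phi\Big)\equiv\sum_{\delta_{\mathfrak l}(R_\ell,\mathcal L)\leq n_{\mathfrak l}\ (\mathfrak l\mid\ell)}\mathbf f(\mathcal L).\tag{4.5.1}$$
The sum over a sphere of radius $r\geq2$ in the tree at $\ell$ acts on $f$ by $a_\ell^{r-2}(a_\ell^2-1)$ modulo $\ell$.

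If $\ell$ is inert, the lattices in (4.5.1) are the vertices at even distance at most $2n$. The sum is $a_\ell^{2n}u$. We take $\mathrm{ev}=c_0$ and $t_{\mathfrak l}=a_\ell^2$.

If $\ell=\mathfrak l\bar{\mathfrak l}$, the lattices with $(\delta_{\mathfrak l},\delta_{\bar{\mathfrak l}})=(i,j)$, where $i,j\geq1$, correspond to the vertices at distance $i+j$. On them $\chi$ contributes the factor $\zeta^{i-j}$, with $\zeta=\chi(\mathfrak l)^{\pm1}$. Put $\mathrm{ev}=c_0\circ(T_{\mathfrak l}-1)(T_{\bar{\mathfrak l}}-1)$. Then
$$\mathrm{ev}(T_{\mathfrak l}^iT_{\bar{\mathfrak l}}^j\Phi)=(a_\ell^2-1)\,u\,(\zeta a_\ell)^i(\zeta^{-1}a_\ell)^j.$$

In both cases we conclude by 0.4(b). Note that $a_\ell\neq\pm1$ implies $a_\ell^2\not\equiv1\pmod\ell$, by the Hasse bound. ∎

**(4.6) Proposition.** *For each $q\mid cN^+$, the form $\Theta$ transforms by a character $\xi_q$, of order prime to $\ell$, under a compact open subgroup $J_q\subset\mathbf G(\mathbf Q_q)$. For $q\mid c$, it is also an eigenvector, with $\lambda$-unit eigenvalue, of a Hecke operator $\mathbf U_q$ for $(J_q,\xi_q)$.*

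*Let $\Pi_q$ be irreducible and tempered, with a non-zero $(J_q,\xi_q)$-vector. If $q\mid c$, assume that this vector has a non-zero $\mathbf U_q$-eigenvalue. Then, in the parameter of $\Pi_q$, the subspace fixed by inertia and killed by monodromy has dimension at least $3$ if $q\mid N^+$, and at least $2$ if $q\mid c$.*

*Proof.* Suppose first that $q$ splits. The partial Fourier transform in $Y$ turns the Weil representation into the linear action of $GL_4\times GL_2$ on $4\times2$ matrices. It does not change $\phi_q$.

In case (iii), $\phi_q$ is the characteristic function of the integral matrices with one prescribed entry divisible by $q$. It is fixed by a parahoric subgroup $J_q$ of type $(3,1)$. A generic representation with a $J_q$-fixed vector has unipotent inertia action and monodromy of rank at most one.

In case (iv), let $J_q\subset GL_4(\mathbf Z_q)$ consist of the matrices whose upper right block is divisible by $q^{\mathrm{ord}_q(c)}$. It acts on $\phi_q$ through $\xi^{-1}\circ\det$ of the upper left block. Let $\mathbf U_q$ be the double coset of $\mathrm{diag}(1,1,q,q)$. For $X\in GL_2(\mathbf Z_q)$ and integral $Y$, exactly one $Z$ modulo $q$ satisfies $Y\equiv ZX$. Hence $\mathbf U_q$ multiplies $\phi_q$ by a power of $q$.

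A vector with non-zero $\mathbf U_q$-eigenvalue survives in the corresponding Jacquet module. So $\Pi_q$ is induced from two spherical representations of $GL_2$, one of them twisted by a ramified character. Both are generic, and the monodromy is zero.

In case (v), a partial Fourier transform turns the action of $\mathbf G$ into its linear action on $K_q^4$. We write the form on this space as $(y,y)=\mathrm{Tr}(y_1\bar y_4+y_2\bar y_3)$. The function $\phi_q$ becomes $\xi(y_1)$ on $O_{K,q}^\times\times O_{K,q}^3$.

Let $J_q\subset\mathbf G(\mathbf Z_q)$ consist of the matrices with first row $(*,0,0,0)$ modulo $q^n$. Let $\mathbf U_q$ be the double coset of $\mathrm{diag}(q^{-1},1,1,q)$. Summing over its $q^6$ unipotent cosets gives
$$(\mathbf U_q\phi_q)(y)=\phi_q(qy)\,\mathbf 1_{\mathbf Z_q}((y,y)).$$
Up to a power of $q$, this is also the effect of the Hecke operator of $(\mathbf H,U_q)$ which moves the path $w_0,\ldots,w_n$ two steps backwards. Its transpose acts on $\mathbf f$ by $\alpha_q^2$. Thus $\Theta$ is a $\mathbf U_q$-eigenvector with unit eigenvalue.

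The Jacquet module of $\Pi_q$ for the Levi subgroup $K_q^\times\times U(1,1)$ now has a subquotient $\nu\otimes\tau$, with $\nu$ ramified and $\tau$ spherical. So the Jacquet module for the torus contains $(\nu,\nu')$, where $\nu'$ is unramified and has exponent $\leq0$. It also contains $(\nu',\nu)$, because the corresponding principal series of $GL_2(K_q)$ is irreducible.

By Casselman's criterion, $\nu'$ is unitary and $\Pi_q$ is not square-integrable. Hence $\Pi_q$ is a summand of a representation induced from $\nu'$ and a tempered representation of $U(1,1)$. Its parameter contains two unramified characters as direct summands. ∎

**(4.7) Proposition.** *Let $q\mid N^-D_K$, and let $J_q$ be a small compact open subgroup fixing $\phi_q$. There is an element $\eta_q\in\overline{\mathbf Q}[J_q\backslash\mathbf G(\mathbf Q_q)/J_q]$, from a finite set depending only on $E$ and $K$, such that:*

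*(1) $\eta_q\Theta=\Theta$.*

*(2) If $\Pi_q$ is irreducible and tempered with $\eta_q\Pi_q\neq0$, then its parameter is trivial on inertia. Its monodromy is zero if $q\mid D_K$, and has rank at most one if $q\mid N^-$.*

*Proof.* The function $\mathbf f$ generates an irreducible tempered representation $\tau_q$ of $\mathbf H(\mathbf Q_q)$. It is a character if $q\mid N^-$. If $q\mid D_K$, it is irreducible because the unramified local component of $f$ differs from its ramified quadratic twist. There are finitely many possibilities for $\tau_q$, since $\chi_q$ is unramified of order at most two.

The form $\Theta$ is square-integrable. Indeed, its constant term along the Siegel parabolic subgroup vanishes. Its constant term along the other maximal parabolic subgroup is cuspidal, with normalised exponent $1-\tfrac32<0$. By Howe duality [GT], $\Theta$ therefore generates a multiple of the irreducible theta lift $\theta_q$ of $\tau_q$.

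The representation $\tau_q$ has a non-zero $\mathbf H_x(\mathbf Q_q)$-invariant functional, so its theta lift to $U(1,1)$ is non-zero. By [GI, Thm. 4.4] and [AG, Thm. 4.3], $\theta_q$ is the Langlands quotient of $|\cdot|_{K_q}^{1/2}\rtimes\tau'$. Here $\tau'$ is Steinberg if $q\mid N^-$, and lies in a unitary unramified principal series if $q\mid D_K$. In particular, $\theta_q$ is not tempered. Its cuspidal support is an unramified character with exponents $(\tfrac12,\tfrac12)$ and $(\tfrac12,0)$, respectively.

Consider the pairs $(\mathbf M,\delta)$ in this Bernstein component, with $\mathbf M$ a Levi subgroup and $\delta$ square-integrable. There are finitely many up to unramified twist. Call a pair *bad* unless $\mathbf M$ is the torus, or $q\mid N^-$ and $\mathbf M=K_q^\times\times U(1,1)$.

For a bad pair, $\theta_q$ is not a subquotient of $\mathrm{Ind}(\delta\otimes\nu)$ for any unramified $\nu$. This is clear if $\mathbf M=\mathbf G$. Otherwise $\delta$ is a Steinberg representation with exponents $(\tfrac12,-\tfrac12)$ or $(0,\tfrac12)$. This vector is orthogonal to the exponents of $\nu$, and it is at least as long as the exponent vector of $\theta_q$. So $\nu$ would be unitary, and $\theta_q$ would be tempered.

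Let $\mathfrak a$ be the annihilator, in the Hecke algebra, of the $J_q$-invariants of the universal families $\mathrm{Ind}(\delta\otimes\nu)$ attached to the bad pairs. These invariants are finitely generated over the Bernstein centre. By the Artin–Rees lemma, any simple module killed by $\mathfrak a$ is a subquotient of one of their fibres.

Thus $\mathfrak a$ does not kill $\theta_q^{J_q}$. Being a two-sided ideal, it contains an element acting there as the identity. Everything is defined over $\overline{\mathbf Q}$. Multiplying by the idempotent of the Bernstein component gives $\eta_q$.

A tempered representation not killed by $\eta_q$ is a summand of one induced from a pair which is not bad. This gives (2). ∎

We enlarge $C$ so that all the $\eta_q$ are integral at every prime above every $\ell>C$.

## 5. The converse to the vanishing theorem

**(5.1) Theorem.** *Assume 0.4(a) and (b). If $P(\chi)\equiv0\pmod\lambda$, then $\mathrm{Sel}_\ell(E/K_\chi)^\chi\neq0$.*

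The proof occupies 5.2–5.5.

**(5.2) A cuspidal eigenform.** By Propositions 4.4 and 3.2, there is an integral cusp form $\Phi\equiv\Theta$ of weight $\kappa$. The characters $\xi_q$ have order prime to $\ell$, so we may project $\Phi$ to their eigenspace. We may also replace $\Phi$ by $\eta\Phi$, where $\eta=\prod\eta_q$.

The following operators commute and preserve the image under $\eta$ of the lattice of integral cusp forms of this type:

- the spherical Hecke operators at split primes not dividing $cN\ell$;
- the operators $\mathbf U_q$, for $q\mid c$;
- the operators $T_{\mathfrak l}$.

Those of the first two kinds act on $\Phi$ modulo $\lambda$ by the eigenvalues of $\Theta$. By Proposition 4.5, these eigenvalues and the $t_{\mathfrak l}$ define a maximal ideal of the algebra generated by all the operators.

A minimal prime below it gives an eigenform in characteristic zero, and hence an irreducible cuspidal representation $\Pi$ with $\eta\Pi\neq0$. At each $q\mid cN^+$, the component $\Pi_q$ has a vector as in Proposition 4.6.

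Let $\rho$ be the Galois representation of $\Pi$. By (4.3.2) and the Čebotarev density theorem, over a large finite field $k$ we have
$$\bar\rho^{\,ss}\simeq W\oplus k\oplus k(1),\qquad W=E[\ell]\otimes\chi^{\pm1}.$$
As $t_{\mathfrak l}\ne1$, (3.4.3) shows that each $\rho_{\mathfrak l}$ satisfies the assumptions of Proposition 2.2.

**(5.3) No trivial character lifts to a summand.** Suppose that $\rho$ has a one-dimensional summand with trivial reduction. After the twist in (3.4.3), its weights at $\mathfrak l$ lie in $[0,\ell]$. They are therefore all $0$ or all $\ell-1$. The first case would give an eigenvalue of $\varphi^{-d}$ congruent to $1$, so the second holds at every $\mathfrak l$.

Before twisting, the two weights of this summand thus have sum
$$2(\ell-1)-(k_1+k_2-2)=\ell-1.$$
But the $\pi_i$ are tempered and $d_i\leq2$, so this sum must be $0$, $1$ or $2$. This is a contradiction.

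It follows that all $d_i=1$. Indeed, a term $\pi_i[2]$ with $\pi_i$ a character would give summands reducing to $k$ and $k(1)$. A term $\pi_i[2]$ with $\pi_i$ on $GL_2$ would give $\bar\rho^{\,ss}\simeq Y\oplus Y(1)$, which is impossible because $W$ is irreducible. Therefore (3.4.2) applies.

**(5.4) Ramification away from $\ell$.** Let $v\nmid\ell$ be a finite prime of $K$, with inertia group $I_v$. The dimension of $(\bar\rho^{\,ss})^{I_v}$ is $3$ if $v\mid N$, is $2$ if $v\mid c$, and is $4$ otherwise. Propositions 4.6 and 4.7 show that $\dim\rho^{I_v}$ is at least as large.

This dimension can only increase under reduction of a lattice, or under passage to the graded pieces of a filtration. Consequently, taking $I_v$-invariants is exact on the $G_K$-subquotients of the reduction of any stable lattice in any summand of $\rho$.

**(5.5) The Selmer class.** Let $\rho'$ be the irreducible summand of $\rho$ whose reduction contains $k$. By 5.3, $\dim\rho'\geq2$.

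The constituent $k$ occurs once. Lift the corresponding idempotent to the image of the group algebra, and let $\mathcal T$ be the stable lattice generated by a non-zero vector in its image. Then $k$ is the only simple quotient of $\mathcal T\otimes k$. So $\mathcal T\otimes k$ has a non-split quotient
$$0\longrightarrow M\longrightarrow X\longrightarrow k\longrightarrow0,\qquad M=W\ \text{ or }\ M=k(1).$$

The class of $X$ in $H^1(K,M)$ is unramified away from $\ell$, by 5.4. It lies in $H^1_f$ above $\ell$, by Proposition 2.2; recall that the twist in (3.4.3) does not change $X$.

By Kummer theory, the classes in $H^1(K,\mu_\ell)$ with these local properties form an extension of $\mathrm{Pic}(O_K)[\ell]$ by $O_K^\times/\ell$. Both groups are trivial. Hence $M=W$.

Restriction to $K_\chi$ is injective, since $\ell\nmid[K_\chi:K]$. The Tamagawa numbers of $E/K_\chi$ are prime to $\ell$, so the Kummer condition away from $\ell$ is the unramified one. Above $\ell$ it is $H^1_f$, by [BK, 3.11].

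We obtain a non-zero element of the $\chi$-part or the $\chi^{-1}$-part of $\mathrm{Sel}_\ell(E/K_\chi)$. Complex conjugation exchanges these two parts. ∎

**(5.6)** *Proof of Corollary 0.5.* Part (1) follows from Theorem 5.1 and Gross's formula.

In (2), the $\chi$-part of $E(K_\chi)\otimes\mathbf C$ is zero by [N]. Also $E(K_\chi)[\ell]=0$, since $E[\ell]$ is absolutely irreducible over $K$. As $\ell\nmid[K_\chi:K]$, it follows that $(E(K_\chi)/\ell)^\chi=0$. The class of Theorem 5.1 therefore has non-zero image in Ш. ∎

## 6. The primes dividing the periods in a tower

**(6.1)** Keep the assumptions of Theorem 0.7. Let $\alpha\in\mathbf Z_p^\times$ be the unit root of $X^2-a_pX+p$, and fix a prime $\mathfrak p\mid p$ of $K$. Put $\Gamma=\mathrm{Gal}(K_\infty/K)$ and $\Gamma_n=\Gamma/\Gamma^{p^n}$. In this section $\chi$ denotes a finite order character of $\Gamma$, and $\psi$ a character of $\mathcal C=\mathrm{Gal}(L/K)$.

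As $p\nmid h_K$, a character $\chi$ of order $p^n>1$ has conductor $p^{n+1}$. Identify $K_p$ with the diagonal matrices in $B_p$. As the $p$-component of the Gross points of conductors $p^m$ and $qp^m$, take
$$y_m=\begin{pmatrix}p^m&1\\0&1\end{pmatrix}.$$

The Hecke relation at $p$ shows that the elements
$$\sum_{t\in\mathrm{Pic}(\mathbf Z+qp^mO_K)}\big(\alpha^{-m}f(tx_qy_m)-\alpha^{-m-1}f(tx_qy_{m-1})\big)[t]\qquad(m\geq1)$$
are compatible under projection. They define $u\in\mathbf Z_p[[\mathcal C\times\Gamma]]$. Its values are
$$u(\psi\chi)=e_p\,e_q\,P(\psi\chi),\tag{6.1.1}$$
where:

- $e_p=\alpha^{-n-1}$ if $\chi$ has order $p^n>1$;
- $e_p=(1-\alpha^{-1}\psi(\mathfrak p))(1-\alpha^{-1}\psi(\mathfrak p)^{-1})$ if $\chi=1$;
- $e_q=1$ if $\psi\neq1$;
- $e_q=a_q-\chi(\mathfrak q)-\chi(\mathfrak q)^{-1}$ if $\psi=1$, for a prime $\mathfrak q\mid q$.

By (a) and (c), $u(1)$ is a unit. Hence $u$ is a unit, and all the $P(\psi\chi)$ are $p$-adic units. Define the rational numbers
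$$\mathcal R_n=\prod_{\chi\in\widehat\Gamma_n}\ \prod_{\psi\neq1}\frac{P(\psi\chi)}{P(\chi)}.$$

**(6.2) Proposition.** *There is a non-zero totally real algebraic number $\varepsilon$ such that, in $\mathbf Q_p$,*
$$\lim_{n\to\infty}\mathcal R_n=\varepsilon\,\Big(\frac{(\alpha-1)^p}{\alpha^p-1}\Big)^2.$$

*Proof.* Let $u_\psi$ be the specialisation of $u$ at $\psi$. The element $w=\prod_{\psi\neq1}(u_\psi/u_1)$ lies in $\mathbf Z_p[[\Gamma]]$. It is congruent to $1$ modulo $\zeta_p-1$, hence modulo $p$. The trace on $\mathbf Z_p[\Gamma_n]$ takes values in $p^n\mathbf Z_p$, so
$$\prod_{\chi\in\widehat\Gamma_n}\chi(w)=\exp(\mathrm{Tr}\log w)\equiv1\pmod{p^{n+1}}.$$

Now substitute (6.1.1). The factors $\alpha^{-n-1}$ cancel. As $\psi(\mathfrak p)$ runs through the primitive $p$-th roots of unity, the factors $e_p$ with $\chi=1$ contribute $\big((\alpha^p-1)/(\alpha-1)^p\big)^2$.

The Frobenius element of $\mathfrak q$ generates an open subgroup $\Gamma^{p^j}$. Write $a_q=\vartheta+\vartheta^{-1}$. For $n\geq j$,
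$$\prod_{\chi\in\widehat\Gamma_n}\big(a_q-\chi(\mathfrak q)-\chi(\mathfrak q)^{-1}\big)=\big(\vartheta^{p^{n-j}}+\vartheta^{-p^{n-j}}-2\big)^{p^j}.$$
This tends to $(\zeta+\zeta^{-1}-2)^{p^j}$, where $\zeta\ne1$ is the Teichmüller representative of $\vartheta$; note that $\zeta^p=\zeta^{\pm1}$. We take for $\varepsilon$ the $(p-1)$-th power of this limit. ∎

**(6.3)** We need the following theorem of Cornut and Vatsal [CV, Cor. 2.10]. Let $U\subset\widehat B^\times$ be compact open. Let $\delta_1,\ldots,\delta_r\in\widehat K^\times$ be such that, for $i\neq j$, the $p$-component of $\delta_i\delta_j^{-1}$ does not lie in $K^\times\mathbf Q_p^\times$. Then, for all large $m$, the subset
$$\{(\delta_ity_m)_i\mid t\in\widehat K^\times\}\subset(B^\times\backslash\widehat B^\times/U)^r\tag{6.3.1}$$
is a union of fibres of the reduced norm map to $(\mathbf Q_{>0}\backslash\widehat{\mathbf Q}^\times/\mathrm{Nrd}\,U)^r$.

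The image of (6.3.1) under this map depends only on the class of $\mathrm{Nrd}(y_m)=p^m$ in a finite group. Hence the set (6.3.1) is an eventually periodic function of $m$.

**(6.4) Proposition.** *For each prime $\ell\neq p$ and each $\psi$, the sequence*
$$p^{-n}\sum_{\mathrm{ord}(\chi)=p^n}\mathrm{ord}_\lambda P(\psi\chi)$$
*is eventually periodic.*

*Proof.* Let $p^s$ be the number of $p$-power roots of unity in $F_0=\mathbf Q_\ell(\mu_p)$. Let $\chi$ have order $p^n$ with $n\geq2s$, and put $m=n+1$. Let $x'=x_q$ if $\psi\neq1$, and $x'=1$ otherwise.

The Picard group over which $P(\psi\chi)$ is summed has the form $\Delta\times\Gamma_n$. Here $\Delta$ is the finite torsion subgroup of the projective limit of these groups. Let $Z\subset\Gamma_n$ be the subgroup of order $p^s$, and put
$$Y(t)=\sum_{\delta\in\Delta}\sum_{\tau\in Z}\psi(\delta)\chi(\tau)f(\delta\tau t\,x'y_m)\in F_0.$$
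Then $P(\psi\chi)=\sum_{\gamma\in\Gamma_n/Z}\chi(\gamma)Y(\gamma)$. The $\chi(\gamma)$ form an integral basis of the unramified extension $F_0(\mu_{p^n})/F_0$. Hence
$$\mathrm{ord}_\lambda P(\psi\chi)=\min_{t\in\widehat K^\times}\mathrm{ord}_\lambda Y(t).\tag{6.4.1}$$

The group $Z$ is represented by the matrices $\mathrm{diag}(1+p^{m-s}a,1)$, for $a\in\mathbf Z/p^s$. On the vertex $y_m$, such a matrix acts as right multiplication by the upper unipotent matrix $\mathbf n(a/p^s)$. The restriction of $\chi$ to $Z$ defines a faithful character $\nu$ of $\mathbf Z/p^s$.

Let $\Delta_0\subset\Delta$ consist of the elements having a representative $\tilde\delta\in\widehat K^\times$ with trivial $p$-component. Let $\delta_1,\ldots,\delta_r$ represent $\Delta/\Delta_0$. They satisfy the assumption of 6.3, and
$$Y(t)=\sum_i\psi(\delta_i)f_\nu(\delta_ity_m),\qquad f_\nu(b)=\sum_{\delta\in\Delta_0}\sum_a\psi(\delta)\nu(a)f\big(b\,\mathbf n(a/p^s)\,\tilde\delta x'\big).$$

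The finitely many functions $f_\nu$ do not depend on $n$. By 6.3, the valuation (6.4.1) therefore depends, for large $n$, only on $\nu$ and on $n$ modulo a fixed integer. Each $\nu$ arises from exactly $p^{n-s}$ characters $\chi$. ∎

**(6.5) Theorem.** *Under the assumptions of Theorem 0.7, infinitely many prime numbers divide the norm of some $P(\psi\chi)$.*

*Proof.* Suppose that only the primes of a finite set $\Sigma$ occur. By 6.1, $p\notin\Sigma$. By Proposition 6.4, for some $n_0$ and all $n\geq n_0$ we have
$$\log_p\mathcal R_n=\log_p\mathcal R_{n_0}+\sum_{\ell\in\Sigma}\Big(\sum_{n_0<j\leq n}b_\ell(j)p^j\Big)\log_p\ell,$$
where each $b_\ell$ is a periodic sequence of rational numbers.

The inner sums converge $p$-adically to rational numbers. So a positive power of $\lim\mathcal R_n$ is rational. By Proposition 6.2, a positive power of
$$\xi=\frac{(\alpha-1)^p}{\alpha^p-1}$$
is totally real. As $\xi$ lies in the imaginary quadratic field $\mathbf Q(\alpha)$, this power is rational. Thus $\xi$ and $\bar\xi$ generate the same fractional ideal.

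Write $\xi=(\alpha-1)^{p-1}/(1+\alpha+\cdots+\alpha^{p-1})$. A common prime factor of the numerator and the denominator divides $p$. But the norm $p+1-a_p$ of $\alpha-1$ is prime to $p$. So the fraction is in lowest terms, and $(\alpha-1)=(\bar\alpha-1)$ as ideals.

By (b), the only units of $\mathbf Q(\alpha)$ are $\pm1$. Hence $\alpha=\bar\alpha$ or $a_p=2$, and both are impossible. ∎

## References

[AG] H. Atobe, W. T. Gan, *Local theta correspondence of tempered representations and Langlands parameters*, Invent. Math. **210** (2017).

[BC] J. Bellaïche, G. Chenevier, *Formes non tempérées pour U(3) et conjectures de Bloch–Kato*, Ann. Sci. ENS **37** (2004).

[Be] L. Berger, *Limites de représentations cristallines*, Compos. Math. **140** (2004).

[BD] M. Bertolini, H. Darmon, *Iwasawa's main conjecture for elliptic curves over anticyclotomic $\mathbf Z_p$-extensions*, Ann. of Math. **162** (2005).

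[BLV] M. Bertolini, M. Longo, R. Venerucci, *The anticyclotomic main conjectures for elliptic curves*, preprint, 2023.

[BK] S. Bloch, K. Kato, *L-functions and Tamagawa numbers of motives*, in: The Grothendieck Festschrift I, Birkhäuser, 1990.

[BCS] A. Burungale, F. Castella, C. Skinner, *Base change and Iwasawa main conjectures for $GL_2$*, arXiv:2405.00270.

[BSTW] A. Burungale, C. Skinner, Y. Tian, X. Wan, *Zeta elements for elliptic curves and applications*, arXiv:2409.01350.

[CST] L. Cai, J. Shu, Y. Tian, *Explicit Gross–Zagier and Waldspurger formulae*, Algebra Number Theory **8** (2014).

[Ca] A. Caraiani, *Local-global compatibility and the action of monodromy on nearby cycles*, Duke Math. J. **161** (2012); *Monodromy and local-global compatibility for $l=p$*, Algebra Number Theory **8** (2014).

[CLW] F. Castella, Z. Liu, X. Wan, *Iwasawa–Greenberg main conjecture for nonordinary modular forms and Eisenstein congruences on GU(3,1)*, Forum Math. Sigma **10** (2022).

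[CS] F. Castella, T. Sano, *On the equivariant Heegner point main conjecture and refined conjectures of Birch–Swinnerton-Dyer type*, arXiv:2611.34704.

[CH] G. Chenevier, M. Harris, *Construction of automorphic Galois representations II*, Cambridge J. Math. **1** (2013).

[CV] C. Cornut, V. Vatsal, *CM points and quaternion algebras*, Doc. Math. **10** (2005).

[DS] P. Deligne, J.-P. Serre, *Formes modulaires de poids 1*, Ann. Sci. ENS **7** (1974).

[GI] W. T. Gan, A. Ichino, *The Gross–Prasad conjecture and local theta correspondence*, Invent. Math. **206** (2016).

[GT] W. T. Gan, S. Takeda, *A proof of the Howe duality conjecture*, J. Amer. Math. Soc. **29** (2016).

[G] B. H. Gross, *Heights and the special values of L-series*, CMS Conf. Proc. **7** (1987).

[He] L. Herr, *Sur la cohomologie galoisienne des corps p-adiques*, Bull. Soc. Math. France **126** (1998); *Une approche nouvelle de la dualité locale de Tate*, Math. Ann. **320** (2001).

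[Ki] H. Kisilevsky, *A generalization of a result of Sinnott*, Pacific J. Math. **181** (1997).

[K] V. A. Kolyvagin, *Euler systems*, in: The Grothendieck Festschrift II, Birkhäuser, 1990.

[Ku] S. Kudla, *Splitting metaplectic covers of dual reductive pairs*, Israel J. Math. **87** (1994).

[La] K.-W. Lan, *Arithmetic compactifications of PEL-type Shimura varieties*, Princeton Univ. Press, 2013; *Comparison between analytic and algebraic constructions of toroidal compactifications of PEL-type Shimura varieties*, J. reine angew. Math. **664** (2012).

[LS] K.-W. Lan, J. Suh, *Liftability of mod p cusp forms of parallel weights*, Int. Math. Res. Not. (2011), no. 8.

[LV] M. Longo, S. Vigni, *On the vanishing of Selmer groups for elliptic curves over ring class fields*, J. Number Theory **130** (2010).

[MN] A. Matar, J. Nekovář, *Kolyvagin's result on the vanishing of Ш$(E/K)[p^\infty]$ and its consequences for anticyclotomic Iwasawa theory*, arXiv:1808.09544.

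[Mo] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. Amer. Math. Soc. **235** (2015).

[N] J. Nekovář, *Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two*, Canad. J. Math. **64** (2012).

[O] OpenAI, *Exact Birch–Swinnerton-Dyer formula from low Selmer corank*, preprint, 2026, github.com/openai/math.

[R] K. Ribet, *A modular construction of unramified p-extensions of $\mathbf Q(\mu_p)$*, Invent. Math. **34** (1976).

[SU1] C. Skinner, E. Urban, *Sur les déformations p-adiques de certaines représentations automorphes*, J. Inst. Math. Jussieu **5** (2006).

[SU2] C. Skinner, E. Urban, *The Iwasawa main conjectures for $GL_2$*, Invent. Math. **195** (2014).

[T] M. Tamiozzo, *On the Bloch–Kato conjecture for Hilbert modular forms*, arXiv:1911.05019.

[V] V. Vatsal, *Special values of anticyclotomic L-functions*, Duke Math. J. **116** (2003).

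[W] L. Washington, *Class numbers and $\mathbf Z_p$-extensions*, Math. Ann. **214** (1975).
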